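\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\Sph}{\mathbf S}
\newcommand{\un}{\mathbf 1}
\newcommand{\K}{\mathcal K}
\newcommand{\V}{\mathcal V}
\newcommand{\hL}{\tilde\Lambda}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sh}{sh}

\title[Stable topology of real algebraic sets]{On the stable topology of real algebraic sets and algebraically constructible functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

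\begin{document}

\begin{abstract}
We prove that the local obstructions which McCrory and Parusi\'nski derived from algebraically constructible functions are stably complete in every dimension. They vanish for a compact polyhedron if and only if it becomes homeomorphic to a real algebraic set of the same dimension once identical pieces are attached to it in packets of $2^N$, for $N$ large. We deduce that the associated characteristic numbers classify compact real algebraic sets up to cobordism, and we compute the cobordism groups. In dimension three this answers a question of McCrory and Parusi\'nski.
\end{abstract}
\maketitle

Which compact polyhedra are homeomorphic to real algebraic sets? Sullivan \cite{Su} found the first obstruction: all links must have even Euler characteristic. It is the only one in dimension two \cite{BD,AK2}, and in dimension three Akbulut and King \cite{AK2} showed that four more invariants of links complete the list. Following work of Coste and Kurdyka \cite{CK}, McCrory and Parusi\'nski \cite{MP1,MP2} explained these conditions and extended them to all dimensions. On an algebraic set, any function obtained from the constant $1$ by ring operations, by half the link operator and by certain polynomials such as $\frac12(t^4-t^2)$ is algebraically constructible, so its values are integers. We call a semialgebraic set \emph{admissible} if it has this integrality property. In dimension four, admissibility involves $2^{43}-43$ independent characteristic numbers of links.

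It has remained unclear how much of the topology of real algebraic sets this method detects. A precise form of the problem concerns the cobordism group $\V_n$ of compact real algebraic sets of dimension at most $n$, taken up to homeomorphism and modulo links. The theorem of Akbulut and King gives $\V_2\simeq\FF^5$. McCrory and Parusi\'nski constructed a surjection from $\V_3$ onto $\FF^{2^{43}-43}$, and left open whether it is injective \cite[\S4]{MP3}. To our knowledge, even the finiteness of $\V_3$ was unknown.

\vskip 5mm

In this paper we prove a converse to their theorem, up to stabilisation and in all dimensions. To stabilise a compact set $X$ is to attach to it $2^N$ copies of one real algebraic set, all in the same way, and to repeat this finitely many times. For any fixed $N\geq\dim X$, we show that $X$ is admissible if and only if it has a stabilisation of the same dimension which is homeomorphic to a real algebraic set (Theorem \ref{main}). Equivalently, $X$ is the fixed point set of a semifree semialgebraic action of a group of order $2^N$ on a compact real algebraic set of the same dimension. We do not claim that $X$ itself is homeomorphic to an algebraic set.

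Stabilisation is invisible in cobordism. We deduce that the characteristic numbers of McCrory and Parusi\'nski play for singular real algebraic sets the role that Stiefel--Whitney numbers play for closed manifolds: they determine the cobordism class (Theorem \ref{cob}). Hence every additive topological obstruction to being a link, whatever its origin, is expressed by these numbers. Moreover $\V_n$ has dimension $2^{m_n}-m_n$ for an explicit sequence $m_n=0,1,3,43,\ldots$ (Theorem \ref{dimV}). In particular the surjection above is an isomorphism.

\vskip 5mm

Our starting point is the description of constructible functions by relative Grothendieck rings, due to Cluckers and Loeser \cite{CL} in the semialgebraic case and developed by Fichou \cite{F} for algebraically constructible functions. The scissor relations of those rings destroy the topology. We use instead a Grothendieck group of noncompact Nash manifolds, with prescribed behaviour at infinity, in which no scissor relation is imposed and the algebraic objects are set to zero. The key fact is that scissor relations then hold of themselves (Proposition \ref{MV}). This is reminiscent of cutting and pasting of manifolds \cite{KKNO}, and it converts a question about homeomorphisms into one about constructible functions. The latter is solved by means of Lam's conjecture on signatures of quadratic forms, now a theorem \cite{DM}.

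\section{Constructible functions}

We refer to \cite{BCR} for real algebraic geometry. A variety is an affine real algebraic variety. Nash manifolds are affine and of pure dimension, and a Nash set is the zero set of a Nash function on a Nash manifold. Spaces are locally compact and semialgebraic. Subsets, continuous maps, homeomorphisms and group actions are semialgebraic.

\subsection{Duality and link}

Let $F(X)$ be the ring of constructible functions $X\to\Z$, and $F_j(X)$ the ideal of those with support of dimension at most $j$. Integrals and push-forwards $p_!$ refer to the Euler characteristic with compact supports. The duality $D$ is the local operator given on open simplices by $D\un_\sigma=(-1)^{\dim\sigma}\un_{\overline\sigma}$. It is an involution, and it commutes with external products and proper push-forwards. The value of $\phi-D\phi$ at a point is the integral of $\phi$ over the link. The link is a small level set of any continuous nonnegative function having an isolated zero at the point \cite{CK}. Put
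$$\hL=\tfrac12(\id-D),\qquad \partial_j=\tfrac12\big((-1)^jD-\id\big),$$
so that $\partial_j$ is $-\hL$ or $\hL-\id$. If $\phi\in F_j(X)$, the support of $\partial_j\phi$ has dimension less than $j$. We have $\partial_{j-1}\partial_j=0$ and
\begin{gather}
\int\partial_j\phi=\tfrac12\big((-1)^j-1\big)\int\phi\quad\text{if $X$ is compact},\label{int}\\
\partial_{j+1}\big(2\phi\otimes\un_{(0,\infty)}\big)=\phi\otimes\un_{\{0\}}+2\partial_j\phi\otimes\un_{[0,\infty)}\quad\text{on }X\times\R.\label{cyl}
\end{gather}

A function on a variety is \emph{algebraically constructible} if it is a sum of signs of regular functions \cite{MP1,PS}. This can be tested on the members of a finite partition into Zariski locally closed sets. For vector valued functions the term applies to each coordinate.

\begin{thm}[\cite{MP1}]\label{MP}
On a variety $X$, the ring of algebraically constructible functions is stable under $\hL$ and contains $2^jF_j(X)$ for all $j$.
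\end{thm}

\subsection{Arithmetic operators}

Following \cite{MP2}, let $\mathcal P$ be the set of polynomials in $\mathbb Q[t]$ which preserve algebraically constructible functions on every variety. An \emph{operation} is a function $\Z^q\to\Z$ built from the coordinates and the constant $1$ by ring operations and composition with elements of $\mathcal P$.

By a \emph{lattice} we mean a subgroup $G\subset\Z^q$ whose index is a power of $2$. In a suitable basis $(v_i)$ of $\Z^q$ we have $G=\bigoplus2^{p_i}\Z v_i$, and we call the $p_i$ the \emph{weights} of $G$. Put $p_i'=\max(p_i,1)$ and $e_i=2^{p'_i}v_i$. Each $a\in G$ is uniquely $\eps+\sum n_ie_i$, where the \emph{parity} $\eps\in G$ has coordinates in $\{0,1\}$. To an \emph{index} $\beta=(\eps,\alpha)$, with $\alpha\in\mathbb N^q$, we associate
$$w(\beta)=\sum p_i'\alpha_i,\qquad \tau_\beta=[\eps]\prod_i\big([e_i]-[0]\big)^{\alpha_i}\in\Z[G],$$
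and the function $b_\beta:G\to\Z$ equal to $\prod\binom{n_i}{\alpha_i}$ on elements of parity $\eps$ and to $0$ elsewhere. For the evaluation pairing, $\langle\tau_\beta,b_{\beta'}\rangle$ is $1$ if $\beta=\beta'$ and $0$ otherwise.

\begin{lem}\label{ops}
\begin{enumerate}
\item Let $g_1,\ldots,g_w$, with $w=w(\beta)$, be nowhere zero regular functions on a variety $W$. Then $\un_{\{g_1,\ldots,g_w>0\}}\tau_\beta=\sum\pm[a_J]$, where the $a_J:W\to G$ are locally constant and algebraically constructible.
\item Operations preserve congruences modulo $2^j$.
\item Modulo $2^j$, the restrictions of operations to $G$ are exactly the integral combinations of the functions $2^{w(\beta)}b_\beta$ with $w(\beta)<j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Divide the $g_l$ into groups, with $\alpha_i$ groups of size $p'_i$ for each $i$. For such a group $B$, let $x_B$ be the characteristic function of the set where its members are positive. Then $x_Be_i$ is algebraically constructible, and $[x_Be_i]-[0]=x_B([e_i]-[0])$. Multiply these identities together and by $[\eps]$, and expand.

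(2) If $c$ times the characteristic function of the positive orthant is algebraically constructible on $(\R^*)^j$, then $2^j$ divides $c$. Indeed, the signs of a polynomial at the points $(\pm t_1,\ldots,\pm t_j)$, with $0<t_j\ll\cdots\ll t_1\ll1$, add up to $0$ or $\pm2^j$. For an operation $Q$, this applies to $c=Q(a+2^jv)-Q(a)$.

(3) The same remark and (1) show that $2^{w(\beta)}$ divides $\langle\tau_\beta,Q\rangle$. Since $Q$ is a polynomial, Newton's formula gives $Q=\sum\langle\tau_\beta,Q\rangle b_\beta$ on $G$. This proves one inclusion.

For the other, let $R$ be the group generated by the polynomials $2^i\binom xi$. It is a ring, stable under integral translations. A polynomial $P$ belongs to $\mathcal P$ as soon as $P(2x)$ and $P(2x+1)$ are in $R$. Indeed, an algebraically constructible function is piecewise of the form $c+2\sum x_l$, with $c\in\Z$, $2x_l=1+\sgn g_l$ and $g_l$ nowhere zero, and $2^i\binom{\sum x_l}{i}$ is an elementary symmetric function of the $2x_l$.

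Consider $P(t)=2^i\binom{t/2}{i}(t-1)^{2e}$, where $e$ is a large power of $2$. Then $P(2x)$ is in $R$, and its values are congruent to $2^i\binom xi$ modulo $2^j$. Moreover $P(2x+1)\in2^jR$, because $(2x)^2\in2R$ and $\binom{x+1/2}{i}\in R[\frac12]$. Using $P(t)$ and $P(t-1)$ we obtain the result for $G=\Z$ and $G=2\Z$. For $G=2^p\Z$, write $(1+2s)^{2^{p-1}}=1+2^pu$ with $u\in s+s^2\Z[s]$. Then
$$\sum_\alpha2^{p\alpha}\binom n\alpha u^\alpha=\sum_i2^i\binom{2^{p-1}n}{i}s^i,$$
and we compare coefficients after expanding $s$ in $u\Z[[u]]$. The general case follows by taking products.
\end{proof}

\subsection{Admissible sets}

\begin{defi}
A space $X$ is \emph{admissible} if $F(X)$ has a unital subring stable under $\hL$ and $\mathcal P$. The smallest such subring is denoted by $\mathcal A(X)$.
\end{defi}

Varieties are admissible by Theorem \ref{MP}. The product $\R^k\times T$ is admissible if and only if $T$ is, and the two rings then correspond by pull-back.

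We arrange generators of $\mathcal A(X)$ in layers, as in \cite[\S2]{MP2}. Fix $d\geq1$. We define finite sets $I_{d-1},\ldots,I_0$ by descending induction, and call the variables $z_Q$, for $Q\in I_j$, the \emph{block $j$}. An operation has \emph{level $j<d$} if it depends only on the blocks $d-1,\ldots,j$ and vanishes when the block $j$ is zero. Constants have level $d$. By setting the blocks to zero one after the other, we write any operation as a sum of operations of the various levels.

Put $I_{d-1}=\{1\}$. For $0<j<d$, let $I_{j-1}$ be a finite set of operations of level $j$ which contains the variables of the block $j$ and represents all operations of level $j$ modulo $2^j$. Such a set exists by Lemma \ref{ops}.

For a space $X$ of dimension at most $d$ define, as long as the values are integers,
$$\psi_{j-1}=\big(\partial_jQ(\Psi_j)\big)_{Q\in I_{j-1}},\qquad \Psi_j=(\psi_{d-1},\ldots,\psi_j).$$
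By induction $\psi_j$ has support of dimension at most $j$, and so does $Q(\Psi_j)$ for $Q$ of level $j$. These functions are constant on the open simplices of any triangulation.

We also record their possible values. Put $G_d=0$ and $G_{j-1}=G_j\times\Gamma_{j-1}$, where $\Gamma_{j-1}$ is the lattice of those $z\in\Z^{I_{j-1}}$ such that
\begin{enumerate}
\item[(a)] there is $\nu\in\Z[G_j]$ with $2z_Q\equiv\langle\nu,Q\rangle$ modulo $2^j$ for all $Q\in I_{j-1}$;
\item[(b)] $z_Q\equiv0$ modulo $2^{j-1}$ whenever $Q$ is a variable of the block $j$.
\end{enumerate}
Then $\Psi_j$ takes its values in $G_j$. For (a), use the value of $2\partial_j[\Psi_j]$, where $[\Psi_j]$ is regarded as a function with values in $\Z[G_j]$. For (b), use $\partial_j\partial_{j+1}=0$.

\begin{lem}\label{test}
The space $X$ is admissible if and only if $\psi_{d-1},\ldots,\psi_0$ are integer valued. In that case every element of $\mathcal A(X)$ is congruent to some $Q(\Psi_1)$ modulo the ideal $\mathcal I=\sum_j2^jF_j(X)$.
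\end{lem}

\begin{proof}
Necessity is clear. Conversely, the functions $Q(\Psi_1)+\phi$ with $\phi\in\mathcal I$ form a ring. It contains the coordinates of $\psi_0$, and it is stable under $\mathcal P$ by Lemma \ref{ops}(2). The ideal $\mathcal I$ is stable under $\hL$, since $\partial_j$ maps $2^jF_j$ to $2^{j-1}F_{j-1}$ and $\partial_0$ kills $F_0$. Finally $\partial_d1=\psi_{d-1}$, and for $Q$ of level $j<d$ the function $\partial_jQ(\Psi_j)$ is a coordinate of $\psi_{j-1}$ modulo $2^{j-1}F_{j-1}$. So the ring is stable under $\hL$.
\end{proof}

An action is \emph{semifree} if it is free outside its fixed point set.

\begin{lem}\label{smith}
Let a finite group $H$ of order divisible by $2^d$ act semifreely on a space $Z$ of dimension at most $d$, with fixed point set $X$. Assume that $Z\setminus X$ is admissible. Then $Z$ is admissible if and only if $X$ is, and in that case $\psi_j^Z\equiv\psi_j^X$ modulo $2^j$ on $X$ for all $j$.
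\end{lem}

\begin{proof}
The link of a point of $X$ can be chosen invariant, and an invariant function has integral divisible by $|H|$ on its free part. Thus $(D\phi)|_X\equiv D(\phi|_X)$ modulo $2^d$ for invariant $\phi\in F(Z)$. Suppose that $\Psi_j^Z$ and $\Psi_j^X$ are integer valued and congruent modulo $2^j$ on $X$. By Lemma \ref{ops}(2), $\psi_{j-1}^Z-\psi_{j-1}^X$ is then an integral multiple of $2^{j-1}$ on $X$. Conclude by descending induction and Lemma \ref{test}.
\end{proof}

\subsection{Prescribing the invariants}\label{presc}

Let $1\leq k\leq d$, and let $T$ be compact of dimension at most $d-k$. The functions $\psi_j$ of $\R^k\times T$ depend only on the second factor, and they vanish for $j<k$. We regard them as functions on $T$, where they are given by $\psi_{j-1,Q}=\partial_{j-k}Q(\Psi_j)$.

For $k\leq j<d$, let $\iota_j$ be $1$ if $j-k$ is even and $0$ otherwise. For $\mu\in\Z[G_k]$, put
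$$\delta_j(\mu)=\big(\langle\mu,z_Q+\iota_jQ\rangle\big)_{Q\in I_j}.$$
We call $\mu$ \emph{balanced} if $\delta_j(\mu)\equiv0$ modulo $2^j$ for all these $j$. If $T$ is admissible, then $\int_T[\Psi_k]$ is balanced by \eqref{int}. The following converse extends the skeleton by skeleton construction of \cite[\S3]{MP2}.

\begin{prop}\label{types}
Let $\mu\in\Z[G_k]$ be balanced and let $a\in G_k$. There exist a compact admissible $T$ of dimension at most $d-k$ and a point $o\in T$ such that, modulo $2^k$,
$$\Psi_k(o)\equiv a\qquad\text{and}\qquad\int_TQ(\Psi_k)\equiv\langle\mu,Q\rangle\ \text{ for all operations }Q.$$
\end{prop}

\begin{proof}
Let $\mu_j$ be the image of $\mu$ in $\Z[G_j]$. We construct compact sets $Y_k\subset\cdots\subset Y_d$, with $\dim Y_j\leq j-k$, and constructible functions $\Phi_j:Y_j\to G_j$. Denote by $\phi_j$ the block $j$ of $\Phi_j$, extended by zero. We require that $\int[\Phi_j]\equiv\mu_j$ modulo $2^d$, that $\Phi_{j+1}$ extend the projection of $\Phi_j$ to $G_{j+1}$, and that
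\begin{equation}\label{step}
\partial_{j+1-k}Q(\Phi_{j+1})\equiv\phi_{j,Q}\pmod{2^j}\qquad(Q\in I_j).
\end{equation}
For $Y_k$ take a suitable finite set, containing a point $o$ with $\Phi_k(o)=a$.

Suppose $Y_j$ is constructed. Then $\partial_{j-k}\phi_j\equiv0$ modulo $2^{j-1}$. This is trivial for $j=k$, and otherwise it follows from the preceding instance of \eqref{step} and from (b). By (a), there is a constructible $\nu:Y_j\to\Z[G_{j+1}]$ with $\langle\nu,Q\rangle\equiv2\phi_{j,Q}$ modulo $2^{j+1}$ for $Q\in I_j$. On the cone $C=(Y_j\times[0,\infty))\cup\{\infty\}$, let $\gamma$ be $\nu\otimes\un_{(0,\infty)}$, with the value at $\infty$ chosen so that $\int\gamma=\mu_{j+1}$. Then
$$\partial_{j+1-k}\langle\gamma,Q\rangle\equiv\phi_{j,Q}\pmod{2^j}.$$
Away from $\infty$ this follows from \eqref{cyl}. It holds at $\infty$ too, because the two sides have congruent integrals, by \eqref{int} and since $\mu$ is balanced.

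Triangulate $C$ compatibly with $Y_j$ and $\gamma$, and let $C'\supset Y_j$ be the skeleton of dimension $j-k$. Define $\Phi_{j+1}$ as required on $Y_j$, and as $0$ on $C'\setminus Y_j$. For each open simplex $\sigma$ of $C$, attach to $C'$ copies of $\sigma\times\R^{j+1-k-\dim\sigma}$, a sequence going to infinity having the same limit as its projection to $\sigma$. Give $\Phi_{j+1}$ a constant value on each copy. We obtain a compact set $Y_{j+1}$ and a map $\pi:Y_{j+1}\to C$ which is the identity on $C'$.

A copy with value $b$ contributes $\pm\un_\sigma[b]$ to $\pi_![\Phi_{j+1}]$. We can therefore choose the numbers of copies so that $\pi_![\Phi_{j+1}]\equiv\gamma$ modulo $2^d$. The left side of \eqref{step} is supported on $C'$, so it coincides with its push-forward by $\pi$. This gives \eqref{step}.

Put $T=Y_d$. By \eqref{step} and descending induction, $\psi_j$ is integer valued and congruent to $\phi_j$ modulo $2^j$ for $j\geq k$. So $T$ is admissible by Lemma \ref{test}. For $Q$ of level $j$ we have $\int_TQ(\Psi_k)\equiv\int_{Y_j}Q(\Phi_j)\equiv\langle\mu,Q\rangle$ modulo $2^k$, and the general case follows by linearity.
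\end{proof}

\section{A Grothendieck group of Nash manifolds}

\subsection{Attaching algebraic sets}

Let $p:M\to\R^m$ be a bounded continuous map on a space $M$. Its \emph{frontier} is the set of limits of $p$ along sequences going to infinity in $M$. It is compact, and it is empty or of dimension less than $\dim M$. If a compact set $Y$ contains the frontier, we put
$$Y\cup_pM=(Y\times\{\infty\})\cup\{(p(x),x):x\in M\}\subset\R^m\times(M\cup\{\infty\}).$$
Up to a homeomorphism fixing $Y$, this compact space is unchanged if we replace $p$ by an \emph{asymptotic} map, that is, one whose distance to $p$ tends to zero at infinity. By the Tietze theorem, every compact space containing $Y$ arises in this way. We write $\kappa M$ for the disjoint union of $\kappa$ copies of $M$, all with the same map $p$.

Our first lemma is a form of the algebraic blowing down of Akbulut and King \cite{AK1,AK2}.

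\begin{lem}\label{glue}
If $Y$ is a compact algebraic set, $M$ is a variety and $p$ is regular, then $Y\cup_pM$ has the structure of a variety in which $Y$ is a closed subvariety with complement $M$.
\end{lem}

\begin{proof}
Realise $M$ as an algebraic subset of $\R^q$ not containing $0$. Its image $M'$ under $x\mapsto(p(x),x/|x|^2)$ is Zariski closed in $\R^m\times(\R^q\setminus0)$, and $Y\cup_pM=(Y\times0)\cup M'$. Let $g$ be a polynomial with zero set $Y$. By the \L ojasiewicz inequality, $C|x|^2-g(y)^{2e}>0$ on $M'$ for suitable $C$ and $e$. By the Positivstellensatz, this function is a sum of squares of regular functions $h_i$ on $M'$, and these tend to zero with $x$.

Consider the points $(y,x,z)$ such that $g(y)^{2e}+|z|^2=C|x|^2$, and which either have $x=0$ or lie on the graph of $(h_i)$. They form an algebraic set, which is the union of $Y\times0\times0$ and of this graph.
\end{proof}

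The next lemma refines the proof of Mostowski's separation theorem. Algebraic models for Nash sets with symmetries are also discussed in \cite{GT}.

\begin{lem}\label{signs}
For each $d$ there is an integer $r=r(d)$ with the following property. Let $M$ be a Nash set of dimension at most $d$, with finitely many Nash functions on the ambient manifold. Then $M\times\{\pm1\}^r$ has the structure of a variety on which these functions are regular, and which carries regular functions $u_1,\ldots,u_r$, Nash on each sheet, with $\sgn u_i(x,\sigma)=\sigma_i$.
\end{lem}

\begin{proof}
Embed the ambient manifold as a closed submanifold of an affine space. By the Artin--Mazur theorem \cite[\S8.4]{BCR}, we may identify it with a union of connected components of a nonsingular algebraic set, in such a way that the given functions and an equation of $M$ are polynomial. Then $M$ is open and closed in its Zariski closure $W$, and $\dim W\leq d$.

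By Br\"ocker's theorem \cite{Br,ABR}, there are $s$ and $t$, depending only on $d$, such that every open subset of $W$ is a union of $t$ sets, each defined by $s$ strict polynomial inequalities. Write $M=\bigcup_{i\leq t}\{g_{i1},\ldots,g_{is}>0\}$. The function $\sum_i\prod_j(g_{ij}+|g_{ij}|)$ is positive on $M$ and zero on $W\setminus M$. On a closed set, a positive continuous semialgebraic function is bounded below by some $c(1+|x|^2)^{-e}$. We can thus choose positive regular functions $\delta$, and then $\eta$, such that
$$\sum_i\prod_j\Big(g_{ij}+\sqrt{g_{ij}^2+\eta}\Big)-\delta$$
is positive on $M$ and negative on $W\setminus M$. The required variety, with $r=st+1$, is defined in $W\times\R^r$ by
$$u_{ij}^4=g_{ij}^2+\eta,\qquad u_0^2=\sum_i\prod_j(g_{ij}+u_{ij}^2)-\delta.\qedhere$$
\end{proof}

By Efroymson's theorem \cite[\S8.8]{BCR}, a continuous function on a Nash manifold can be approximated by a Nash function within any positive continuous error. Hence every continuous map on a Nash set is asymptotic to a Nash map, and the two lemmas give the following.

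\begin{cor}\label{mult}
Let $Y$ be a compact algebraic set and $M$ a Nash set of dimension at most $d$. For every $p$ with frontier in $Y$, the space $Y\cup_p2^{r(d)}M$ has the structure of a variety in which $Y$ is a closed subvariety.
\end{cor}

\subsection{Scissor relations}

Fix $1\leq k<m$, and let $S=\R^m\cup\{\infty\}$ be the standard sphere. A \emph{piece} is a pair $(M,p)$, where $M$ is homeomorphic to a Nash manifold of dimension $k$ and $p:M\to S$ is continuous. An \emph{isomorphism} of pieces is a homeomorphism under which the two maps become asymptotic. A piece is \emph{algebraic} if it is isomorphic to one in which $M$ is a variety and $p$ is regular.

\begin{defi}
We denote by $\K$ the Grothendieck group of isomorphism classes of pieces under disjoint union, divided by the subgroup generated by the algebraic pieces.
\end{defi}

\begin{prop}\label{MV}
Let $(O,p)$ be a piece, covered by open subsets $O_1$ and $O_2$. For the restrictions of $p$, we have
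$$[O]+[O_1\cap O_2]=[O_1]+[O_2]\quad\text{in }\K.$$
\end{prop}

The idea is to place $r$ cuts in series, the $i$-th being controlled by the sign $\sigma_i$ of Lemma \ref{signs}. One cut suffices to make the two sides isomorphic, so that only one of the $2^r$ sheets distinguishes them.

\begin{proof}
We may assume that $O$ is a Nash manifold. Put $r=r(k+1)$, $E_1=O\setminus O_2$ and $E_2=O\setminus O_1$. Choose a Nash function $f$ on $O$ with $f<0$ on $E_1$ and $f>r+1$ on $E_2$, and having $1,\ldots,r$ as regular values. Put $T_i=f^{-1}(i)$ and $g=\prod_i(f-i)$. In $O\times\R$, with last coordinate $t$, consider the open sets
\begin{align*}
\Omega^+&=(O\times\R)\setminus\big(E_1\times[0,\infty)\ \cup\ E_2\times[0,\infty)\big),\\
\Omega^-&=(O\times\R)\setminus\big(E_1\times[0,\infty)\ \cup\ E_2\times(-\infty,0]\big).
\end{align*}
Let $\Omega$ be either of them. Choose a proper Nash function $\rho\geq1$ on $\Omega$, and a Nash map $q:\Omega\to S$ asymptotic to $p\circ\pr$. Apply Lemma \ref{signs} to $\Omega$ and to $f,t,\rho,q$. On the variety $\Omega\times\{\pm1\}^r$ we have the regular functions
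$$\xi_0=\sum_iu_i\prod_{j\neq i}(f-j)^2,\qquad\xi=c\rho^{-e}\xi_0,\qquad h=g^2-t^2+\xi,$$
where $c>0$ and $e\in\mathbb N$ are to be chosen. Let $Z_\sigma$ be the zero set of $h$ in the sheet $\sigma$.

We claim that $(Z_\sigma,q)$ is a piece, isomorphic to the following one. Cut $O$ along those $T_i$ for which $\sigma_i=-1$, and double the resulting manifold with boundary. Then remove one copy of $E_1$ and one copy of $E_2$, from the same half if $\Omega=\Omega^+$ and from opposite halves if $\Omega=\Omega^-$. The map to $S$ is induced by $p$.

A tubular neighbourhood of $T_i$ has Nash coordinates $(y,s)$, with $y\in T_i$ and $s=f-i$. Take a continuous function $\eta>0$ on the $T_i$, so small that the bands $B_i=\{|s|\leq2\eta(y)\}$ are defined, closed in $O$, disjoint and contained in $O_1\cap O_2$, and that
\begin{itemize}
\item the second derivative $(g^2)_{ss}$ is greater than $1$ on $B_i$;
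\item in each sheet $\sigma$, the function $\xi_0$ has the sign $\sigma_i$ on $B_i\times\{0\}$;
\item the oscillation of $p$ on the fibre of $B_i$ over $y$ tends to $0$ as $y\to\infty$.
\end{itemize}
On a closed subset of $\Omega$, continuous functions are bounded by a constant times a power of $\rho$. Taking $e$ large and then $c$ small, we can therefore arrange that $|\xi|<1$ and $|\xi_{tt}|<1$ everywhere, that $|\xi_{ss}|<1$ over the bands, and that $|\xi|<g^2/2$ over the complement of the open bands $\{|s|<\eta(y)\}$.

Then $h$ is strictly concave in $t$ and negative for $|t|$ large. Over a point outside the open bands, it has exactly one zero on each of the half-lines $t>0$, $t<0$ which lie in $\Omega$, and this zero is simple. For $x\in B_i$, put $\bar h(x)=\max_th(x,t)$. Over $x$ there are two simple zeros, one zero or none, according as $\bar h(x)$ is positive, zero or negative.

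If $\sigma_i=1$, then $\bar h\geq h(\cdot,0)>0$ on $B_i$. If $\sigma_i=-1$, then $\bar h<0$ on $T_i$, because $\xi<0$ on $T_i\times\R$. Moreover $\bar h>0$ for $|s|\geq\eta$, and both $h$ and $\bar h$ are strictly convex in $s$. So $\{\bar h<0\}$ is a band $s_-(y)<s<s_+(y)$, with continuous functions $-\eta<s_-<0<s_+<\eta$, and $\bar h$ vanishes exactly on its boundary. By convexity $h_s\neq0$ at the zeros of $h$ over that boundary, so $Z_\sigma$ is a Nash manifold. Stretch $[-2\eta,s_-]$ affinely onto $[-2\eta,0]$, and $[s_+,2\eta]$ onto $[0,2\eta]$. This gives the homeomorphism of the claim, and it is an isomorphism by the third condition on $\eta$.

If some $\sigma_i$ is $-1$, the cut separates $E_1$ from $E_2$. Exchanging the two halves over $\{f\geq i\}$ then gives an isomorphism between the pieces $Z_\sigma$ for $\Omega^+$ and for $\Omega^-$. If all $\sigma_i$ are $1$, these pieces are $O\sqcup(O_1\cap O_2)$ and $O_1\sqcup O_2$. Since $\bigsqcup_\sigma Z_\sigma$ is algebraic in both cases, the proposition follows.
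\end{proof}

We can now identify classes in $\K$ by constructible functions, much as for the relative Grothendieck ring of semialgebraic sets \cite{CL,F}.

\begin{prop}\label{theta}
There is a group morphism $\theta:F_k(S)\to\K$ such that $[M,p]=\theta(p_!\un_M)$ for every piece. If $W\subset S$ is a Nash submanifold of dimension $k-c$, then $\theta(\un_W)=(-1)^c[W\times\R^c,\pr]$.
\end{prop}

\begin{proof}
Let $(M,p)$ be a piece with $M$ a Nash manifold. By Proposition \ref{MV}, the map $O\mapsto[O,p]$ is a valuation on the lattice of open subsets of $M$. It therefore extends uniquely to an additive function $\omega_p$ on the Boolean algebra which they generate \cite{Pe}, that is, on all subsets. Let $E\subset M$ be a Nash submanifold with a trivial tubular neighbourhood $U\simeq E\times\R^c$. We claim that
\begin{equation}\label{tube}
\omega_p(E)=(-1)^c[E\times\R^c,p\circ\pr].
\end{equation}

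Put $p'=p\circ\pr$ on $U$. Choose a small continuous $\eta>0$ on $U$, tending to $0$ at infinity. By interpolation we obtain $p'':U\to S$, equal to $p'$ where $|p-p'|\leq\eta$ and to $p$ where $|p-p'|\geq2\eta$, and asymptotic to $p$ both on $U$ and on $U\setminus E$. Hence
$$\omega_p(E)=[U,p]-[U\setminus E,p]=\omega_{p''}(E)=\omega_{p'}(E),$$
the last equality because $p''=p'$ near $E$. Write the characteristic function of $0\in\R^c$ as a product of factors $\un_\R-\un_{(0,\infty)}-\un_{(-\infty,0)}$ and expand. Each of the open boxes which appear is homeomorphic to $\R^c$, and the signs add up to $(-1)^c$. This proves \eqref{tube}.

Call a Nash submanifold a cell if it is Nash diffeomorphic to some $\R^j$. For a cell $e\subset S$ of dimension $k-c$, put $\theta(\un_e)=(-1)^c[e\times\R^c,\pr]$. By \eqref{tube} for $M=e\times\R^c$, this is additive under partitions into cells. So it defines $\theta$ on $F_k(S)$.

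Any $M$ has a partition into submanifolds $E$ as above for which $p|_E$ is, up to homeomorphism, a projection $e\times\R^i\to e$ onto a cell. Indeed, partition $M$ into cells and take a cylindrical decomposition of the graph of $p$ over each of them. The parts of maximal dimension are open in their cell and have the required form, and the rest is treated by induction on the dimension. For such an $E$, \eqref{tube} gives $\omega_p(E)=(-1)^i\theta(\un_e)=\theta(p_!\un_E)$. Summation gives the first formula, of which the second is a special case.
\end{proof}

\begin{prop}\label{closed}
If $\phi\in F_k(S)$ and $\partial_k\phi=0$, then $\theta(\phi)=0$.
\end{prop}

\begin{proof}
Let $j\leq k$ with $k-j$ even, and let $p:\Sph^j\to S$ be continuous. The piece $(\Sph^j\times\mathbb P^{k-j},p\circ\pr)$ is algebraic, since all maps on a compact space are asymptotic. As $\chi(\mathbb P^{k-j})=1$, we get $\theta(p_!\un)=0$. Similarly $\theta$ kills the characteristic function of a point if $k$ is even. All these functions are killed by $\partial_k$. We show that $\phi$ is a combination of them.

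Triangulate the closure of the support of $\phi$, compatibly with $\phi$, as a subcomplex of a simplex $\Delta$. Since $k<m$, its inclusion in $S$ extends to a continuous map on $\Delta$. So we may work with a function $\phi$ on $\Delta$ which is constant on open faces. Let $j$ be the dimension of its support. The equation $\partial_k\phi=0$ shows that $k-j$ is even, and for $j=0$ we are done.

For $j>0$, fix a vertex $v$. Subtracting multiples of the characteristic functions of the boundaries of the simplices $v*\sigma$, we may assume that $\phi$ vanishes on all $j$-faces $\sigma$ which do not have $v$ as a vertex. For a $j$-face $v*\tau$, the equation $\partial_k\phi=0$ on $\tau$ now reads $\phi(v*\tau)=2\phi(\tau)$. So $\phi$ is even on the $j$-faces. Subtracting push-forwards of spheres folded onto these faces, we lower $j$.
\end{proof}

\subsection{Relation with algebraically constructible functions}

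Let $G$ be a lattice. A \emph{marked piece} $(M,p,a)$ is a piece with a locally constant function $a:M\to G$. It is \emph{algebraic} if it is isomorphic to one in which $M$ is a variety, $p$ is regular and $a$ is algebraically constructible.

We use the following statement, conjectured by Lam and deduced in \cite{DM} from the Milnor conjecture \cite{OVV}. \emph{If all signatures of a quadratic form over a formally real field are divisible by $2^w$, then they are those of an element of the $w$-th power of the fundamental ideal of the Witt ring.} For $w\geq1$, this power is additively generated by the Pfister forms $\langle1,g_1\rangle\otimes\cdots\otimes\langle1,g_w\rangle$.

\begin{thm}\label{ext}
Let $Y\subset\R^{m-1}\times\{0\}$ be a compact algebraic set of dimension less than $k$, and let $(U,p,a)$ be a marked piece with frontier in $Y$. Assume that for every operation $Q$, the function $\partial_k(Q(a)\un_U)$, computed in $Y\cup_pU$, is algebraically constructible on $Y$. Then there is an algebraic marked piece $A$ such that $U\sqcup A$ is algebraic.
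\end{thm}

\begin{proof}
Define $\K_G$ like $\K$, using marked pieces. Pieces with constant marking give a morphism $\K\otimes\Z[G]\to\K_G$, and hence $\theta:F_k(S)\otimes\Z[G]\to\K_G$.

It suffices to prove that $[U]=0$ in $\K_G$. Indeed, we then have $U\sqcup A_1\sqcup M\simeq A_2\sqcup M$ for marked pieces $A_1,A_2,M$, with $A_1$ and $A_2$ algebraic. By Lemma \ref{signs}, applied to each component of $M$, the marked piece $2^{r(k)}M$ is algebraic. So $A=A_1\sqcup2^{r(k)}M$ is suitable.

Adding a constant to $a$, we may assume that its values $\eps+\sum n_ie_i$ have all $n_i\geq0$. Then $[a]=\sum b_\beta(a)\tau_\beta$ is a finite sum, and
$$[U]=\sum_\beta\theta(c_\beta\tau_\beta),\qquad c_\beta=p_!\big(b_\beta(a)\big).$$
Fix $\beta$, and put $c=c_\beta$ and $w=w(\beta)$. Since $p$ extends to a proper map on $Y\cup_pU$ which is the identity on $Y$, we have $\partial_kc=\partial_k(b_\beta(a)\un_U)$, a function supported on $Y$. By Lemma \ref{ops}(3), $2^wb_\beta$ is an operation modulo $2^k$. The hypothesis and Theorem \ref{MP} show that $2^w\partial_kc$ is algebraically constructible.

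Let $c'\in F_k(S)$ be equal to $2\partial_kc\otimes\un_{(0,\infty)}$ on $\R^{m-1}\times\R$, with the value at $\infty$ chosen so that $\int c'=\int c$. Then $\partial_kc'=\partial_kc$, by \eqref{cyl} on $\R^m$ and by \eqref{int} at $\infty$. By Proposition \ref{closed} we may replace $c$ with $c'$. The gain is that $2^wc'$ is algebraically constructible.

Suppose $w\geq1$. Apply Lam's statement to the function fields of the irreducible components of the Zariski closure of the support of $c'$, and argue by induction on the dimension of this support. We obtain a finite sum
$$c'=\sum\pm\un_{W\cap\{g_1,\ldots,g_w>0\}},$$
where each $W\subset S$ is nonsingular, Zariski locally closed and of pure dimension at most $k$, and the $g_l$ are regular and nowhere zero on $W$. By Lemma \ref{ops}(1), $c'\tau_\beta$ is a sum of terms $\pm\un_W[a_J]$. By Proposition \ref{theta}, $\theta(\un_W[a_J])$ is, up to sign, the class of the algebraic marked piece $(W\times\R^{k-\dim W},\pr,a_J)$. So it is zero.

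If $w=0$, then $\tau_\beta=[\eps]$, and $c'$ is a sum of terms $\un_W\sgn g$ with $W$ and $g$ as above. Such a term is the push-forward of $1$ from $\{t^2=g\}\subset W\times\R$, minus $\un_W$. Both are killed by $\theta$.
\end{proof}

\section{Stable characterisation of real algebraic sets}

\begin{defi}
An \emph{$N$-stabilisation} of a compact space $X$ is the last term of a finite sequence $X=X^0\subset\cdots\subset X^l$, where $X^{i+1}=X^i\cup_{p_i}2^NM_i$ for a real algebraic set $M_i$ and a continuous map $p_i$ with frontier in $X^i$.
\end{defi}

\begin{thm}\label{main}
Let $X$ be a compact semialgebraic set of dimension at most $d$. Let $N\geq d$, and let $H$ be a finite group of order divisible by $2^d$. The following are equivalent.
\begin{enumerate}
\item $X$ is admissible.
\item Some $N$-stabilisation of $X$ is homeomorphic to a real algebraic set of dimension at most $d$.
\item $X$ is homeomorphic to the fixed point set of a semifree action of $H$, by semialgebraic homeomorphisms, on a compact real algebraic set of dimension at most $d$.
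\end{enumerate}
\end{thm}

\begin{proof}
Each of (2) and (3) implies (1) by Lemma \ref{smith}. For (2), apply the lemma at each step to the cyclic group permuting the $2^N$ copies.

We prove that (1) implies (2) by induction on $d$, the case $d=0$ being trivial. Put $\kappa=2^{N+r(d)}$. By Lemma \ref{signs}, attaching $\kappa$ copies of a Nash set of dimension at most $d$ is an $N$-stabilisation. By Lemma \ref{smith} it preserves admissibility, and on the old space it changes each $\psi_j$ by an element of $2^jF_j$ supported on the frontier.

Let $1\leq k\leq d$ and $b\in G_k$. Proposition \ref{types}, with $\mu=0$, gives a pointed admissible space of dimension at most $d-k$. Stabilise it by the induction hypothesis, and apply Lemma \ref{smith} to the products with $\R^k$. We obtain a compact \emph{algebraic} set $T_{k,b}$ of dimension at most $d-k$, with a point $o$ such that
\begin{equation}\label{model}
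\Psi_k\equiv b\pmod{2^k}\quad\text{along }\R^k\times\{o\}\subset\R^k\times T_{k,b}.
\end{equation}

Say that a compact admissible space $X$ is \emph{algebraic below $k$} if it has closed subsets $Y=X_{k-1}\subset X_k\subset\cdots\subset X_d=X$ such that
\begin{itemize}
\item $Y$ has the structure of a variety of dimension less than $k$, on which $\Psi_0$ is algebraically constructible;
\item for $j\geq k$, the set $X_j\setminus X_{j-1}$ is homeomorphic to a Nash manifold of dimension $j$, possibly empty, on which $\Psi_0$ is locally constant.
\end{itemize}
A triangulation shows that $X$ is algebraic below $1$. Assuming that $X$ is algebraic below $k\leq d$, we construct a stabilisation of dimension at most $d$ which is algebraic below $k+1$. This will prove (2).

\smallskip
\emph{Step 1: a marked piece.} Writing $C-|x|^2$, for $C$ large, as a sum of squares of regular functions on $Y$, we embed $Y$ in a round sphere of some $\R^{m-1}$ with $m>k$. Then $Y$ is Zariski closed in $S$. Write $X_k=Y\cup_pU$, and mark $U$ by $a=\Psi_k$, with values in $G_k$. For $k=d$ put $U^+=U$. For $k<d$, let $a^\circ$ be obtained from $a$ by setting the block $k$ to zero, and put
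$$U^+=(U,p,a)\sqcup(\kappa-1)(U,p,a^\circ).$$

We check the hypothesis of Theorem \ref{ext} for $U^+$. Let $Q$ be an operation. Put $Q'(z)=Q(z)-Q(z^\circ)$ if $k<d$, and $Q'=Q$ if $k=d$. Then $Q'$ has level $k$, so $Q'(\Psi_k)$ is supported on $X_k$. Modulo $2^{k-1}$, the function to be examined is
$$\partial_k\big(Q'(\Psi_k)\un_U\big)=\partial_kQ'(\Psi_k)-\partial_k\big(Q'(\Psi_k)\un_Y\big).$$
The first term is, modulo $2^{k-1}$, an integral multiple of a coordinate of $\psi_{k-1}$. The second is obtained by applying $\partial_k$ to an algebraically constructible function on $Y$. So the hypothesis holds, by Theorem \ref{MP}.

We obtain an algebraic marked piece $A$ such that $U^+\sqcup A$, and hence also $U^+\sqcup\kappa A$, is algebraic. Let $Y_1\subset S$ be the Zariski closure of the union of $Y$ and the frontier of $A$. It has dimension less than $k$. Put $J=Y_1\setminus Y$.

\smallskip
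\emph{Step 2: the stabilisation.} We make three kinds of attachments.
\begin{enumerate}
\item[(i)] Attach $\kappa$ copies of $J$ along $Y$. We identify $Y_1$ with the union of $Y$ and the first copy.
\item[(ii)] For each value $b\in G_k$ of the marking of $A$, let $A_b$ be the part of $A$ where it is taken. Attach $\kappa$ copies of $A_b\times T_{k,b}$ along $Y_1$, using the map of $A$.
\item[(iii)] If $k<d$, for each value $b\in G_{k+1}$ of $\Psi_{k+1}$ on $U$, let $U_b$ be the part of $U$ where it is taken. Attach $\kappa$ copies of $U_b\times\Sph^1\times T_{k+1,b}$ along $Y$, using $p$.
\end{enumerate}
The result $X'$ is an admissible $N$-stabilisation of $X$, of dimension at most $d$.

The subsets $A_b\times\{o\}$ in (ii) form a copy of $\kappa A$. For each $b$ in (iii), select in one of the copies $\kappa-1$ disjoint subsets $U_b\times\{z\}\times\{o\}$. Together with $U$, these form a copy of $U^+$. By \eqref{model}, the function $\Psi_k$ of $X'$ is congruent modulo $2^k$ to the marking on $U^+\sqcup\kappa A$. For the subsets selected in (iii), we use here that $\psi_k$ vanishes on a product with a manifold of dimension $k+1$. The $\psi_j$ with $j<k$ vanish on $U^+\sqcup\kappa A$.

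\smallskip
\emph{Step 3: the new filtration.} Triangulate the sets $T_{k,b}$ and $T_{k+1,b}$, with $o$ as a vertex. Let $B$ be the disjoint union of the $A_b\times\{v\}$, where $v\neq o$ runs over the vertices of $T_{k,b}$. Put
$$Y'=Y_1\cup(\kappa-1)J\cup(U^+\sqcup\kappa A)\cup\kappa B\subset X'.$$
By Lemma \ref{glue}, and by Corollary \ref{mult} applied to each component of $B$, this compact set is a variety of dimension at most $k$. The function $\Psi_0$ of $X'$ is algebraically constructible on it, by Theorem \ref{MP} and the following observations on its Zariski locally closed parts.

On $Y$, each $\psi_j$ differs from that of $X$ by an element of $2^jF_j$. On a copy of $J$, it differs in the same way from the function $\psi_j$ of the variety $J$. On $U^+\sqcup\kappa A$, we use Step 2 and the fact that the marking is algebraically constructible. On the $\kappa$ copies of a component of $B$, the function is constant.

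Finally, $X'\setminus Y'$ is partitioned by the old sets $X_j\setminus X_{j-1}$ with $j>k$, and by what remains of the products of $A_b$ and of $U_b\times\Sph^1$ with open simplices. These are Nash manifolds of dimension greater than $k$ on which $\Psi_0$ is locally constant. The union of $Y'$ with those of dimension at most $j$ is closed. So $X'$ is algebraic below $k+1$, and (2) is proved.

\smallskip
It remains to deduce (3) from (1). Apply (2) with $N\geq\max(d,r(d))$, obtaining $X=X^0\subset\cdots\subset X^l$. We construct $N$-stabilisations $Z^i$ of $X^i$ with semifree actions of $H$ whose fixed point set is $X$. Start with $Z^0=X$. To obtain $Z^{i+1}$, attach to $Z^i$ one packet $2^NM_i$ for each $h\in H$, along $h(X^i)$ and by the attaching map transported by $h$. Let $H$ permute these packets. Performing first the attachment for $h=1$ shows that $Z^{i+1}$ is an $N$-stabilisation of $X^{i+1}$. Since $X^l$ is homeomorphic to an algebraic set, so is $Z^l$ by Corollary \ref{mult}.
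\end{proof}

\section{Cobordism of real algebraic sets}

\subsection{Characteristic numbers}

Following \cite[\S4]{MP3}, let $\V_n$ be the Grothendieck group of homeomorphism classes of compact real algebraic sets of dimension at most $n$ under disjoint union, divided by the classes of links of points in real algebraic sets. By Lemma \ref{glue}, with $Y$ a point, the link at infinity of an algebraic set is such a link. In particular $L\sqcup L$ is a link, so $\V_n$ is a vector space over $\FF$.

The \emph{characteristic numbers} of $L$ are the integrals modulo $2$ of the functions in $\mathcal A(L)$. They vanish on links \cite{MP2}. Indeed, if $L$ is the link of $x$ in an algebraic set $W$, a punctured neighbourhood of $x$ is homeomorphic to $\R\times L$. So every $\phi\in\mathcal A(L)$ is the restriction of some $\tilde\phi\in\mathcal A(W)$, and $\int_L\phi=2\hL\tilde\phi(x)$.

\begin{thm}\label{cob}
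A compact real algebraic set $L$ of dimension at most $n$ is zero in $\V_n$ if and only if all its characteristic numbers vanish.
\end{thm}

\begin{proof}
Assume that they vanish, and let $X$ be the suspension of $L$. Consider the functions in $F(X)$ which, away from the two poles, are pulled back from $\mathcal A(L)$. They form a ring stable under $\mathcal P$. It is stable under $\hL$, because the integrals over $L$ are even. So $X$ is admissible.

Put $d=n+1$ and take $N>\max(d,r(d))$. Theorem \ref{main} gives an $N$-stabilisation $X=X^0\subset\cdots\subset X^l$ with $X^l$ algebraic of dimension at most $d$. Let $\rho:X\to[0,1]$ be the height function, vanishing only at one pole $v$. We extend it to each $X^{i+1}$ in turn. By the theorems of Tietze and Efroymson, we can choose the extension continuous, and positive and Nash on $M_i$. We use the same extension on all $2^N$ copies.

For $\eta>0$ small, put $L_i=X^i\cap\{\rho=\eta\}$. Then $L_0\simeq L$, and $L_l$ is the link of $v$ in $X^l$. Moreover $L_{i+1}=L_i\cup2^NM_i'$, where $M'_i=M_i\cap\{\rho=\eta\}$ is a Nash set of dimension at most $n$.

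Suppose that $L_i$ is algebraic. By Corollary \ref{mult}, $L'=L_i\cup2^{N-1}M_i'$ is an algebraic set in which $L_i$ is the zero set of a polynomial $g\geq0$. Consider
$$W=\{(x,y,t)\in L'\times\R^2:\ y^2=t\,g(x)\}.$$
The function $t$ is proper on $W$. Its fibres are $L_i$ for $t<0$ and $L_{i+1}$ for $t>0$. Hence $L_{i+1}$ is algebraic, and $L_i\sqcup L_{i+1}$ is the link at infinity of $W$. Therefore $[L]=[L_1]=\cdots=[L_l]=0$.
\end{proof}

\begin{rem}
In \cite{MP3}, the homeomorphisms in the definition of $\V_n$ need not be semialgebraic. The group is the same, by Theorem \ref{cob} and the topological invariance of the characteristic numbers \cite[Appendix A.7]{MP1}. The theorem says that $L$ becomes a link after disjoint union with a link. It does not say that $L$ is itself a link.
\end{rem}

\subsection{Computation of the cobordism groups}

For a power series $g=\sum c_pu^p$ with nonnegative integer coefficients, put
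$$E(g)=\Big(\frac2{1-u}\Big)^{c_0}\prod_{p\geq1}(1-u^p)^{-c_p},\qquad\sh(g)=c_0+\sum_{p\geq1}c_pu^{p-1}.$$
Define $g_0=0$ and $g_{n+1}=\sh\big(E(g_n)-g_n\big)$, and let $m_n=g_n(0)$.

\begin{thm}\label{dimV}
The dimension of $\V_n$ over $\FF$ is $2^{m_n}-m_n$.
\end{thm}

We begin by computing the weights of the lattices $G_j$. The \emph{series} of a lattice with weights $p_i$ is $g=\sum u^{p_i}$. Note that $E(g)=\sum_\beta u^{w(\beta)}$.

\begin{lem}\label{weights}
For $0\leq c<d$, the series of $G_{d-c}$ is congruent to $g_c$ modulo $u^{d-c}$.
\end{lem}

\begin{proof}
This holds for $c=0,1$, since $G_d=0$ and $G_{d-1}=\Z$. Let $c\geq1$ and $j=d-c\geq2$. We determine $\Gamma_{j-1}$ modulo $2^{j-1}$. Choose the basis adapted to $G_j$ block by block, and let $\mathcal B$ be the set of indices $\beta$ with $w(\beta)<j$ whose component in the block $j$ is not zero.

By Lemma \ref{ops}(3), the functions induced on $G_j$ by $I_{j-1}$ are, modulo $2^j$, the combinations of the $2^{w(\beta)}b_\beta$ with $\beta\in\mathcal B$. Choose such an expression for each $Q$, taking the trivial one for a representative of each $2^{w(\beta)}b_\beta$. The coefficients define a split injection $\Z^{\mathcal B}\to\Z^{I_{j-1}}$. Condition (a) says that $z$ is, modulo $2^{j-1}$, the image of a vector of integers $y_\beta=2^{w(\beta)-1}\langle\nu,b_\beta\rangle$. These are arbitrary multiples of $2^{\max(w(\beta)-1,0)}$.

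Condition (b) gives one equation for each adapted coordinate $i$ of the block $j$ with $p_i<j$. If $\alpha^i\in\mathbb N^q$ is the $i$-th unit vector, it reads
$$\sum_\eps y_{(\eps,\alpha^i)}+\sum_{\eps_i=1}y_{(\eps,0)}\equiv0\pmod{2^{j-1}}.$$
Solve it for $y_{(0,\alpha^i)}$ if $p_i>0$, and for $y_{(v_i,0)}$ if $p_i=0$. This unknown has $w(\beta)=p_i$ and occurs in no other equation, and the solution satisfies its divisibility condition. The other unknowns remain free. By induction, the series of $\Gamma_{j-1}$ is therefore congruent modulo $u^{j-1}$ to
$$\sh\big(E(g_c)-E(g_{c-1})-(g_c-g_{c-1})\big)=g_{c+1}-g_c.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{dimV}]
We use \S\ref{presc} with $d=n+1$ and $k=1$. Let $\bar G=\prod_{j\geq1}\bar\Gamma_j$ be the image of $G_1$ under reduction of all coordinates modulo $2$. Its dimension is the number of zero weights of $G_1$, which is $m_n$ by Lemma \ref{weights}. Write $\mu\mapsto\bar\mu$ for the reduction $\Z[G_1]\to\FF[\bar G]$.

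To a compact admissible $L$ of dimension at most $n$, associate $\mu_L=\int_L[\Psi_1]$. The coordinates of $\Psi_1$ lie in $\mathcal A(L)$. Conversely, by Lemma \ref{test} applied to $\R\times L$, every element of $\mathcal A(L)$ is congruent modulo $2$ to some $Q(\Psi_1)$; the finite exceptional set is empty by translation invariance. So the characteristic numbers of $L$ vanish exactly when $\bar\mu_L=0$. By Theorem \ref{cob}, $L\mapsto\bar\mu_L$ induces an injection $\V_n\to\FF[\bar G]$.

Its image is the space $V$ of reductions of balanced elements. Indeed, $\mu_L$ is balanced. Conversely, Proposition \ref{types} realises each element of $V$ by an admissible space. Theorem \ref{main} makes this space algebraic by a stabilisation, which does not change $\bar\mu_L$ by Lemma \ref{smith}.

Choose elements $e$ of the $\Gamma_j\subset G_1$ lifting bases of the $\bar\Gamma_j$. Let $V'$ be the span of the $[\bar e]-[0]$, which has dimension $m_n$. It remains to show that $\FF[\bar G]=V\oplus V'$. For $z\in\Gamma_j$ we have
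\begin{equation}\label{corr}
\delta_j([z]-[0])=z,\qquad\delta_i([z]-[0])=0\quad(i>j).
\end{equation}
The class of $\delta_j(\mu)$ modulo $2$ depends only on $\bar\mu$, and it vanishes on $V$. By \eqref{corr}, it does not vanish on a nonzero element of $V'$ if $j$ is the largest block which occurs in that element. So $V\cap V'=0$.

Now let $\mu\in\Z[G_1]$, and suppose that $\delta_i(\mu)\equiv0$ modulo $2^i$ for all $i>j$. Then $\delta_j(\mu)\in\Gamma_j$. Indeed, $(\langle\mu,z_Q\rangle)_Q$ is a combination of elements of $\Gamma_j$. If $\iota_j=1$, the vector $(\langle\mu,Q\rangle)_Q$ satisfies (a), with $\nu$ the image of $2\mu$. It satisfies (b) as well: either $j=d-1$ and the condition is empty, or $\iota_{j+1}=0$ and the coordinates concerned form $\delta_{j+1}(\mu)$.

Write $-\delta_j(\mu)=z'+\sum e$, where the sum runs over some of the chosen $e\in\Gamma_j$ and $z'\in\Gamma_j$ is even. Add $[z']-[0]+\sum([e]-[0])$ to $\mu$. By \eqref{corr}, this kills $\delta_j(\mu)$ and preserves $\delta_i(\mu)$ for $i>j$, while $\bar\mu$ changes by an element of $V'$. By descending induction on $j$ we make $\mu$ balanced. So $\bar\mu\in V+V'$.
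\end{proof}

\begin{ex}
We have $g_1=1$, $g_2=3+2u+2u^2+\cdots$ and $E(g_2)=8+40u+136u^2+\cdots$, so that $g_3=43+134u+\cdots$. Hence
$$m_0=0,\quad m_1=1,\quad m_2=3,\quad m_3=43,\quad m_4=178\cdot2^{43}-177.$$
For $n=2$ we recover the five invariants of Sullivan and of Akbulut and King.
\end{ex}

\begin{cor}
The surjection $\V_3\to\FF^{2^{43}-43}$ of McCrory and Parusi\'nski \cite[\S4]{MP3} is an isomorphism.
\end{cor}

\end{document}
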